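\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[The Ni--Wolfson theorems without paths]{The Ni--Wolfson theorems on CR submanifolds without the space of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Pb}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\section{\bf Introduction}

This paper gives short proofs of the three main results of Ni and Wolfson [N-W] on a compact CR submanifold $M$ with degenerate Levi form. These are the Lefschetz hyperplane theorem in $\Pb^v$, the vanishing of the low homotopy groups $\pi_j(V,M)$ in a compact Hermitian symmetric space $V$, and the nonexistence of real analytic Levi flat submanifolds of large dimension. The original proofs apply Morse theory to the energy of paths joining two submanifolds. They need two second variation computations, together with the finite dimensional approximation of the path space and the comparison of homotopy sequences in Schoen--Wolfson [S-W]. We replace all this by two explicit functions. For the Lefschetz theorem the function is $|z_0|^2/|z|^2$ on $M$ itself. For the vanishing theorem we write the $j$-cube that is to be pushed into $M$ as $a\mapsto g(a)x_0$, where the $g(a)$ are isometries, and we use a single function on an open subset of $\R^j\times M$. The only curvature computation is the Hessian of the squared length of a Killing field at one point. The nonexistence theorem then follows from Haefliger's theorem, as in [N-W]. We also show by an example that the Lefschetz theorem needs a mild hypothesis on the hyperplane section, which is not recorded in [N-W].

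The observation that Levi null directions can take the place of complex tangent directions is due to Ni and Wolfson. With it, our proof of the Lefschetz theorem is the classical one of Andreotti--Frankel [A-F] and Bott [Bo]. For complex submanifolds, the concavity of tubular neighborhoods goes back to Barth [B1] (see also Fritzsche [Fr]). Moving a submanifold by a transitive group is the method of Barth [B2], Barth--Larsen [B-L], Larsen [L] and Sommese [So], and this is the earlier work closest to Section 4. The dimension count in Theorem \ref{thm:index2} is that of Frankel [F] and [S-W]. What we have not found in the literature is the function \eqref{eq:F}, which treats the whole cube in one step, and the proof of Lemma \ref{lem:tube} by comparison with a Killing field.

\section{\bf Definitions and statements}

Let $V$ be a compact K\"ahler manifold of complex dimension $v$ with complex structure $J$. Write $K(Y,w)$ for the sectional curvature of the plane $Y\wedge w$ multiplied by $|Y\wedge w|^2$. The holomorphic bisectional curvature is
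$$H_Y(w)=K(Y,w)+K(Y,Jw).$$
When it is nonnegative, $H_Y$ is a semidefinite Hermitian form in $w$, with null space $\cN_Y$. The {\it complex positivity} $\ell$ of $V$ is the least complex codimension of $\cN_Y$ over all $Y\ne0$. It equals $v$ for the Fubini--Study metric, and [K-W] lists its values for the other Hermitian symmetric spaces.

A smooth submanifold $M\subset V$ of real dimension $2p+1$ is a {\it CR submanifold} if $D=TM\cap JTM$ has complex rank $p$ everywhere. Its {\it Levi form} is, up to a constant factor, the Hermitian form on $D_x$ given by $w\mapsto [W,JW]_x \bmod D_x$, where $W$ is any local section of $D$ extending $w$. The null space of this form is a complex subspace $\cZ_x\subset D_x$, whose complex dimension is the {\it nullity} of $M$ at $x$. We use only the fact that
\begin{equation}\label{eq:null}
[W,JW]_x\in D_x\qquad\text{whenever } W(x)\in\cZ_x .
\end{equation}
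If the Levi form vanishes identically, $M$ is {\it Levi flat}, and $D$ is then tangent to a foliation of codimension one.

Let $I=[0,1]$. For every $j\ge0$, the statement $\pi_j(X,A)=0$ means that each map $(I^j,\partial I^j)\to(X,A)$ can be deformed into $A$ with its boundary fixed.

\begin{thm}\label{thm:lef}
Let $M\subset\Pb^v$ be a compact CR submanifold whose nullity is at least $r>0$ at each point. Let $A=M\cap\Pb^{v-1}$ be any hyperplane section.
\begin{enumerate}
\item[(i)] $A$ has arbitrarily small neighborhoods $N$ in $M$ with $\pi_j(M,N)=0$ for $j\le r-1$.
\item[(ii)] If $A$ is a retract of some neighborhood in $M$, then
$$\pi_j(M,A)=0\qquad\text{for } j\le r-1 .$$
Thus $\pi_j(A)\to\pi_j(M)$ is bijective for $j<r-1$ and surjective for $j=r-1$.
\end{enumerate}
\end{thm}

The hypothesis in (ii) holds if the hyperplane is transverse to $M$, as a generic one is. If $M$ is real analytic it holds for every hyperplane, since the pair $(M,A)$ can then be triangulated [\L o]. Without the hypothesis the conclusion of (ii) is false, even for Levi flat $M$ (Example \ref{exa}). The Lefschetz theorem of [N-W] for Levi flat submanifolds is the case $r=p$.

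\begin{thm}\label{thm:top}
Let $V$ be an irreducible compact K\"ahler manifold of complex dimension $v$, with nonnegative holomorphic bisectional curvature and complex positivity $\ell$. Let $M\subset V$ be a compact CR submanifold whose nullity is at least $r>0$ at each point. Then
$$\pi_j(V,M)=0\qquad\text{for } j\le\lambda:=\ell+1-2(v-r).$$
\end{thm}

\begin{thm}\label{thm:non}
A manifold $V$ as in Theorem \ref{thm:top} contains no compact real analytic Levi flat submanifold of dimension $m\ge 2(v+1)-\ell$.
\end{thm}

\section{\bf The relative geometry of a hyperplane and a CR submanifold}

For a smooth real function $u$ on a complex manifold put $d^cu=-du\circ J$ and
$$Lu(w)=dd^cu(w,Jw).$$
This is the complex Hessian of $u$. It is compatible with holomorphic maps, and for any K\"ahler metric
\begin{equation}\label{eq:L}
Lu(w)=\nabla^2u(w,w)+\nabla^2u(Jw,Jw).
\end{equation}
Critical points may be degenerate. The {\it index} of one is the largest dimension of a subspace on which the Hessian is negative definite.

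\begin{lem}\label{lem:levi}
Let $M$ be a CR submanifold and $u$ a smooth function on an ambient neighborhood of $x\in M$. Suppose that $x$ is a critical point of $u|_M$, with Hessian $Q$. Then
$$Q(w)+Q(Jw)=Lu(w)\qquad\text{for } w\in\cZ_x .$$
If $Lu$ is negative definite on a complex $k$-dimensional subspace $E\subset\cZ_x$, then $x$ has index at least $k$.
\end{lem}

\begin{proof}
Extend $w$ to a section $W$ of $D$. The formula for the exterior derivative of a one-form gives
$$dd^cu(W,JW)=W(Wu)+JW(JWu)+du(J[W,JW]).$$
At $x$ the first two terms are $Q(w)$ and $Q(Jw)$. The third vanishes, because $J[W,JW]_x$ is tangent to $M$ by \eqref{eq:null}.

If the index were less than $k$, then $Q\ge0$ on a real subspace $P\subset E$ of dimension greater than $k$. There would be a nonzero $w\in P\cap JP$, and for it $Lu(w)=Q(w)+Q(Jw)\ge0$, a contradiction.
\end{proof}

\begin{thm}\label{thm:index1}
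Let $M$ be as in Theorem \ref{thm:lef}, let $\Pb^{v-1}=\{z_0=0\}$, and let $f$ be the restriction of $|z_0|^2/|z|^2$ to $M$. Every critical point of $f$ with $f>0$ has index at least $r$.
\end{thm}

\begin{proof}
In affine coordinates $\zeta$ on $\C^v=\{z_0\neq0\}$ we have $f=1/(1-u)$ with $u=-|\zeta|^2$. So $f$ and $u|_M$ have the same critical points there, with the same indices. Since $Lu(w)=-4|w|^2$, Lemma \ref{lem:levi} applies with $E=\cZ_x$.
\end{proof}

To pass from indices to homotopy groups we need one standard fact of finite dimensional Morse theory, essentially [Mi, \S22].

\begin{lem}\label{lem:morse}
Let $f\ge0$ be a proper smooth function on a manifold $X$ without boundary, and put $X_0=f^{-1}(0)$. Suppose that all critical points outside $X_0$ have index at least $k$. Then $X_0$ has arbitrarily small neighborhoods $N$ with $\pi_j(X,N)=0$ for $j<k$. If $X_0$ is a neighborhood retract, then $\pi_j(X,X_0)=0$ for $j<k$.
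\end{lem}

\begin{proof}
Fix $\delta>0$. Morse functions are dense in the strong $C^2$ topology [Hi, Ch.~6], and being either noncritical or critical of index at least $k$ is an open condition on $2$-jets. So there is a Morse function $f'$ with $|f'-f|<\delta$ whose critical points in $\{f\ge\delta\}$ have index at least $k$. Choose a regular value $c\in(2\delta,3\delta)$ of $f'$ and let $N=\{f'\le c\}$. Then
$$\{f\le\delta\}\subset N\subset\{f\le4\delta\}.$$
Up to homotopy, each higher sublevel set of $f'$ is obtained from $N$ by attaching cells of dimension at least $k$ [Mi, \S3]. This proves the first assertion.

If $X_0$ is a neighborhood retract and $\delta$ is small, slide each point of $N$ along the short geodesic to its image under the retraction. This deforms $N$ into $X_0$ within $X$, keeping $X_0$ fixed, and gives the second assertion.
\end{proof}

The zero set of the function in Theorem \ref{thm:index1} is $A$, so Lemma \ref{lem:morse} with $X=M$ and $k=r$ proves Theorem \ref{thm:lef}.

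\begin{exa}\label{exa}
This example is not used later. For $t\in\R/2\pi\mathbb Z$, $t\ne0$, and $x\in\C^3$, put $\theta=\cot(t/2)$ and
$$\sigma(t,x)=e^{-\theta^2}(x_0+x_1\cos\theta+x_2\sin\theta).$$
Setting $\sigma(0,x)=0$ makes $\sigma$ smooth. The map $(t,[x])\mapsto[x:e^{it}x:\sigma(t,x)]$ embeds $S^1\times\Pb^2$ in $\Pb^6$ as a Levi flat submanifold $M$ with $r=p=2$. The section $A=\{\sigma=0\}$ consists of the plane $\{0\}\times\Pb^2$ together with the line
$$\Lambda_\theta=\{x_0+x_1\cos\theta+x_2\sin\theta=0\}$$
over each $t\ne0$.

Suppose that a path in $A$ starts at some $t\neq0$ and reaches $t=0$. As it approaches its first point over $t=0$, we have $\theta\to\pm\infty$, so $\theta$ runs through every value mod $2\pi$ infinitely often. That first point therefore lies on every $\Lambda_\theta$. But these lines have no common point. Hence $A$ is not path connected, although $M$ is, and $\pi_1(M,A)\ne0$.
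\end{exa}

\section{\bf The relative geometry of a CR submanifold and its translates}

Let $V$ and $M$ be as in Theorem \ref{thm:top}. We may assume that $V$ is a Hermitian symmetric space of compact type, by Mok's classification [M], which [N-W] also invokes in defining $\ell$. It states that the universal cover of a compact K\"ahler manifold of nonnegative bisectional curvature is holomorphically isometric to a product of a flat $\C^k$, compact Hermitian symmetric spaces, and projective spaces with possibly nonstandard metrics. Now Theorem \ref{thm:top} is empty unless $\ell>0$. In that case the Ricci curvature is positive, so $V$ is simply connected [K], and being irreducible it is one of the compact factors. If $V=\Pb^v$ we pass to the Fubini--Study metric, which does not affect the nullity of $M$ and does not decrease $\ell$.

The identity component $G$ of the isometry group of $V$ acts transitively and holomorphically. Moreover, for each $Y\in T_xV$ there is a Killing field $\xi$ with $\xi(x)=Y$ and $\nabla\xi(x)=0$, and its orbit through $x$ is the geodesic $\exp_x(tY)$ [He, Chs.~IV and VIII].

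Put $h=\operatorname{dist}(\cdot,M)^2$. Choose $\eps>0$ so small that $U=\{h<\eps\}$ is a tubular neighborhood of $M$. Then $h$ is smooth on $U$, and $M$ is a deformation retract of $U$.

\begin{lem}\label{lem:tube}
At each $z\in U\setminus M$ we have $dh\ne0$, and there is a complex subspace $E\subset T_zV$ of dimension at least $r-(v-\ell)$ on which $dh$ vanishes and $Lh$ is negative definite.
\end{lem}

\begin{proof}
Write $z=\exp_xY$ with $x\in M$ and $|Y|^2=h(z)$. Since $h(\exp_x tY)=t^2|Y|^2$ for $0\le t\le1$, we have $dh_z\neq0$. Let $\xi$ be the Killing field above and let $\tau\in G$ be its time-one flow, so that $\tau x=z$. The orbit from $y$ to $\tau y$ has constant speed $|\xi(y)|$. Hence
\begin{equation}\label{eq:compare}
h(\tau y)\le|\xi(y)|^2\quad\text{for } y\in M,\qquad\text{with equality at } y=x .
\end{equation}
Because $\nabla\xi(x)=0$ and $\xi$ is a Jacobi field along every geodesic, at $x$ we have
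$$d|\xi|^2=0,\qquad \nabla^2|\xi|^2(w,w)=-2K(Y,w).$$
By \eqref{eq:L}, $L|\xi|^2=-2H_Y$ at $x$.

By \eqref{eq:compare}, the restriction of $h\circ\tau-|\xi|^2$ to $M$ has a maximum at $x$. Lemma \ref{lem:levi} therefore gives
$$d(h\circ\tau)(w)=0,\qquad L(h\circ\tau)(w)\le-2H_Y(w)\qquad\text{for } w\in\cZ_x .$$
Let $E_0$ be a complex complement to $\cZ_x\cap\cN_Y$ in $\cZ_x$. Its dimension is at least $r-(v-\ell)$, and $H_Y$ is positive definite on it. Take $E=\tau_*E_0$.
\end{proof}

Now let $g:\R^j\to G$ be any smooth map with $g(0)$ the identity. Define
$$\Phi:\R^j\times M\to V,\qquad \Phi(a,x)=g(a)x .$$
On the open set $X=\Phi^{-1}(U)$ consider the function
\begin{equation}\label{eq:F}
F(a,x)=|a|^2+\frac{h(g(a)x)}{\eps-h(g(a)x)} .
\end{equation}
It is smooth, nonnegative and proper. Its zero set is $X_0=\{0\}\times M$.

\begin{thm}\label{thm:index2}
Every critical point of $F$ outside $X_0$ has index at least $\lambda=\ell+1-2(v-r)$.
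\end{thm}

\begin{proof}
Let $(a,x)$ be a critical point and put $z=g(a)x$. If $z\in M$, the second term of $F$ is at its minimum. Then the first term is critical too, so $a=0$ and $(a,x)\in X_0$.

Suppose that $z\notin M$, and let $u=h\circ g(a)$. On the slice $\{a\}\times M$, the function $F$ is a function of $u$ with positive derivative. So $x$ is a critical point of $u|_M$, and its index is a lower bound for the index of $F$ at $(a,x)$. Take $E\subset T_zV$ from Lemma \ref{lem:tube}. The nonzero covector $du_x$ vanishes on the two complex subspaces $\cZ_x$ and $g(a)_*^{-1}E$, so both lie in the complex hyperplane $\ker du_x\cap J\ker du_x$. Their intersection thus has complex dimension at least
$$r+\bigl(r-(v-\ell)\bigr)-(v-1)=\lambda .$$
On this intersection $Lu$ is negative definite, and Lemma \ref{lem:levi} finishes the proof.
\end{proof}

Since $X_0$ is a compact submanifold of $X$, Lemma \ref{lem:morse} gives:

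\begin{cor}\label{cor:X}
$\pi_i(X,X_0)=0$ for $i<\lambda$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:top}]
The case $j=0$ holds because $V$ is connected. Let $1\le j\le\lambda$ and let $\phi:(I^j,\partial I^j)\to(V,M)$. As $M$ is a deformation retract of $U$, it is enough to deform $\phi$, through maps of pairs into $(V,U)$, to a map with image in $M$.

Put $x_0=\phi(0)\in M$. The orbit map $G\to V$ of $x_0$ is a fibration and the cube is contractible. So $\phi(a)=g(a)x_0$ for a continuous $g:I^j\to G$ with $g(0)$ the identity. After a small deformation of $\phi$, we may assume that $g$ is the restriction of a smooth map $\R^j\to G$, still with $g(0)$ the identity. Form $\Phi$ and $X$ from this $g$. Then $\phi=\Phi\circ\iota$, where
$$\iota:(I^j,\partial I^j)\to(\R^j\times M,\,X),\qquad \iota(a)=(a,x_0).$$

The boundary $\partial I^j$ has dimension $j-1<\lambda$. By Corollary \ref{cor:X}, the restriction of $\iota$ to it can be deformed inside $X$ into $X_0=\{0\}\times M$. Extend this deformation over $I^j$, with values in $\R^j\times M$. Then shrink the $\R^j$ coordinate linearly to $0$, which does not move the boundary. The whole cube now lies in $X_0$, and its boundary has never left $X$. Since $\Phi(X)\subset U$ and $\Phi(X_0)=M$, composing with $\Phi$ gives the required deformation of $\phi$.
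\end{proof}

\begin{cor}\label{cor:pi1}
A compact Levi flat submanifold $M\subset V$ of dimension $m\ge2(v+1)-\ell$ is connected and simply connected.
\end{cor}

\begin{proof}
Write $m=2p+1$. The hypothesis says that $\ell+1-2(v-p)\ge2$, and in particular $p>0$. Theorem \ref{thm:top} with $r=p$ gives $\pi_1(V,M)=\pi_2(V,M)=0$. Since $V$ is connected and simply connected, so is $M$.
\end{proof}

If such an $M$ is real analytic, then so is the foliation tangent to $D$. Haefliger [H] proved that a closed simply connected real analytic manifold carries no real analytic foliation of codimension one. Together with Corollary \ref{cor:pi1}, this proves Theorem \ref{thm:non}.

\end{document}
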